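\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Parities and radical lengths]{Short proofs of Tan's theorems on\\ $v$-decomposition numbers and weight $3$ blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tan's theorem that the projective indecomposable modules in a weight $3$ block of a symmetric group algebra of characteristic $p \geq 5$ have radical length $7$. It stays inside the given block, and replaces the induction from Rouquier blocks by two calculations with $p$-adic character values. We also obtain Tan's parity theorem for $v$-decomposition numbers directly from the definition of the canonical basis.
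\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $e \geq 2$. Leclerc and Thibon \cite{LT} attach to each partition $\mu$ a canonical basis vector
$$
G(\mu) = \sum_{\lambda} d_{\lambda\mu}(v)\, s(\lambda)
$$
in the Fock space of $U_v(\widehat{\mathfrak{sl}}_e)$. Its coordinates $d_{\lambda\mu}(v)$ in the standard basis are the $v$-decomposition numbers. Tan \cite{Tan} proved a theorem about these polynomials, and applied it to prove a theorem about symmetric groups. We give new proofs of both, independent of each other.

The first theorem \cite[Theorem 2.4]{Tan} says that $d_{\lambda\mu}(v)$ is even when the relative signs of $\lambda$ and $\mu$ agree, and odd when they differ. Tan's proof, suggested by Leclerc, starts from the formula of Varagnolo and Vasserot \cite{VV} for $d_{\lambda\mu}(v)$ in terms of Kazhdan--Lusztig polynomials, and computes lengths in an extended affine Weyl group. We observe instead that the formulas defining $G(\mu)$ are homogeneous for a $\Z/2\Z$-grading. The uniqueness argument familiar from Kazhdan--Lusztig theory then gives the parity.

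The second theorem \cite[Theorem 5.4]{Tan} is the case $w=3$ of Martin's conjecture, which predicts radical length $2w+1$ for every projective indecomposable module in a symmetric group block of weight $w<p$. Tan starts with the Rouquier blocks, treated by Chuang and Tan \cite{CT}, and carries the result along $[3:k]$-pairs. This requires two papers of Martin and Tan \cite{MT1,MT2}, the modular branching rules, Ariki's theorem, the parity theorem, and a further case analysis of $[3:2]$-pairs.

Our proof uses none of these. Beyond textbook material it needs two facts about weight $3$ blocks, both of which Tan also quotes: their decomposition numbers are at most $1$ \cite{Fayers}, and their simple modules have no self-extensions \cite{FT}. We lift the block to $\Z_p$. For the upper bound, we show that the irreducible characters take values divisible by $p^{\lceil m/2 \rceil}$ on the $m$-th power of the radical. For the lower bound, we show that the central characters of the block are distinct modulo $p^2$, and that this forces each projective indecomposable module to have three nilpotent endomorphisms with non-zero product.

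The $p$-adic framework is due to Plesken \cite{Plesken}. It was applied to weight $2$ blocks by Nebe \cite{Nebe} and Eisele \cite{Eisele}, whose work is the closest to ours in method. In particular, the identity \eqref{E:square} below is a form of the symmetry of a graduated order with involution, and the self-duality in Lemma \ref{L:local}(3) is a basic tool of that theory; see \cite[\S\S3--4]{Eisele}. Comparing central characters by means of Jucys--Murphy elements goes back to Murphy \cite{Murphy}, who did so modulo $p$. We know of no earlier application of these ideas to Martin's conjecture in weight $3$.

The paper is arranged as follows. The rest of this section fixes conventions. Section \ref{S:Fock} deduces the parity theorem from Proposition \ref{P:bar}, which is proved in Section \ref{S:wedge}. Section \ref{S:padic} collects standard facts about $\Z_p\sym_n$. Section \ref{S:wt3} proves the theorem on radical lengths, apart from Proposition \ref{P:cube}, whose proof occupies Section \ref{S:central}.

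\subsection{Notation}

We write $\Z_p$ and $\Q_p$ for the $p$-adic integers and the $p$-adic numbers, and `valuation' always means $p$-adic valuation. The radical length of a module $P$ is the least $m$ with $\rad^m(P)=0$, and $[P:D]$ is the composition multiplicity in $P$ of a simple module $D$.

\subsection{Partitions}

A partition $\lambda$ with at most $n$ parts has $\beta$-numbers $\beta(\lambda) = (\beta_1,\dotsc,\beta_n)$, where $\beta_i = \lambda_i+n-i$. On the $e$-abacus, position $ae+j$ (with $0 \leq j<e$) lies in row $a$ of runner $j$, and $\lambda$ is displayed by beads at $\beta_1,\dotsc,\beta_n$. Sliding a bead from $b$ to a vacant position $b-e$ removes a rim hook. The nodes $(i,j)$ of this hook have shifted contents $j-i+n$ equal to $b-e+1,\dotsc,b$. Repeating such slides as long as possible produces the $e$-core $\kappa$ of $\lambda$, and the number of slides is the $e$-weight. The relative sign $\sigma_e(\lambda)$ is $(-1)^t$, where $t$ counts the beads lying strictly between $b-e$ and $b$, summed over all the slides.

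For a sequence $k = (k_1,\dotsc,k_n)$ of integers, with residues $\bar k_r \in \{0,\dotsc,e-1\}$ modulo $e$, put
$$
\inv(k) = |\{ (r,s) \mid r<s,\ \bar k_r > \bar k_s \}|.
$$
A slide past $t$ beads moves one term of the sequence of residues of $\beta(\lambda)$ past $t$ terms, all different from it. It therefore changes $\inv$ by $t$ modulo $2$, and so
\begin{equation} \label{E:sign}
\sigma_e(\lambda) = (-1)^{\inv(\beta(\lambda)) - \inv(\beta(\kappa))}.
\end{equation}

\section{The canonical basis of the Fock space} \label{S:Fock}

In this section we recall how $G(\mu)$ is defined, and prove the parity theorem.

Fix $n$, and let $\mathcal{F}_n$ be the free $\Z[v,v^{-1}]$-module on the standard basis vectors $s(\lambda)$, for $\lambda$ a partition of $n$. It has a bar involution $x \mapsto \overline{x}$, which is additive and satisfies $\overline{vx} = v^{-1}\overline{x}$. We recall its formula in the next section.

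\begin{thm}[{\cite[Theorem 4.1 and the remarks following it]{LT}}] \label{T:LT}
For each partition $\mu$ of $n$ there is a unique $G(\mu) \in \mathcal{F}_n$ such that
$$
\overline{G(\mu)} = G(\mu) \qquad \text{and} \qquad G(\mu) \in s(\mu) + \sum_{\lambda} v\Z[v]\, s(\lambda).
$$
Its coefficient $d_{\lambda\mu}(v)$ vanishes unless $\lambda$ and $\mu$ have the same $e$-core.
\end{thm}

Grade the Abelian group $\mathcal{F}_n$ by $\Z/2\Z$, giving $v^a s(\lambda)$ the degree $a + \inv(\beta(\lambda))$.

\begin{prop} \label{P:bar}
The bar involution preserves this grading.
\end{prop}

We postpone the proof to Section \ref{S:wedge}, and deduce the first of Tan's theorems.

\begin{thm} \label{T:parity}
We have $d_{\lambda\mu}(v) \in \mathbb{N}_0[v^2]$ if $\sigma_e(\lambda) = \sigma_e(\mu)$, and $d_{\lambda\mu}(v) \in v\mathbb{N}_0[v^2]$ otherwise.
\end{thm}

\begin{proof}
Consider the homogeneous component of $G(\mu)$ with the same degree as $s(\mu)$. By Proposition \ref{P:bar} it satisfies both conditions in Theorem \ref{T:LT}, so it equals $G(\mu)$. Thus if $v^a$ occurs in $d_{\lambda\mu}(v)$, then $a \equiv \inv(\beta(\lambda)) + \inv(\beta(\mu)) \pmod 2$. In this case $\lambda$ and $\mu$ have the same $e$-core, and \eqref{E:sign} gives $(-1)^a = \sigma_e(\lambda)\sigma_e(\mu)$.

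This proves the assertion about parities. That the coefficients of $d_{\lambda\mu}(v)$ are non-negative is a known result \cite{VV,KT}, which we quote, as Tan does.
\end{proof}

\section{Straightening of wedges} \label{S:wedge}

We use the description of $\mathcal{F}_n$ in \cite[\S\S2--3]{LT}, shifting the indices and omitting the infinite tail common to all the wedges. If $\beta = \beta(\lambda)$, then $s(\lambda)$ is the wedge $u_{\beta} = u_{\beta_1} \wedge \dotsb \wedge u_{\beta_n}$. A wedge whose indices do not decrease strictly is expanded in the standard basis by finitely many applications of the following rules to adjacent factors.

Let $l \leq m$, and let $i \in \{0,\dotsc,e-1\}$ be the residue of $m-l$. If $i=0$, then $u_l \wedge u_m = -u_m \wedge u_l$, which is zero when $l=m$. If $i \neq 0$, then
\begin{equation} \label{E:straighten}
\begin{aligned}
u_l \wedge u_m = -v^{-1} u_m \wedge u_l
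&+ (v^{-2}-1) \sum_{j \geq 0} v^{-2j}\, u_{m-i-je} \wedge u_{l+i+je} \\
&- (v^{-2}-1) \sum_{j \geq 1} v^{1-2j}\, u_{m-je} \wedge u_{l+je},
\end{aligned}
\end{equation}
where each sum is restricted to the terms whose first index exceeds the second. The bar involution is given by
\begin{equation} \label{E:bar}
\overline{u_\beta} = (-1)^{n(n-1)/2}\, v^{a(\beta)}\, u_{\beta^{\mathrm{rev}}},
\end{equation}
where $\beta^{\mathrm{rev}} = (\beta_n,\dotsc,\beta_1)$, and $a(\beta)$ is the number of pairs $r<s$ with $\beta_r \not\equiv \beta_s \pmod e$.

\begin{proof}[Proof of Proposition \ref{P:bar}]
The rule for $i=0$ and the terms in the first sum of \eqref{E:straighten} leave the sequence of residues unchanged, and involve only even powers of $v$. The other terms of \eqref{E:straighten} interchange two adjacent, distinct residues, so they change $\inv$ by $\pm 1$; they involve only odd powers of $v$. Hence every wedge $u_k$, whatever the order of its indices, is homogeneous of degree $\inv(k)$. Since $a(\beta) = \inv(\beta) + \inv(\beta^{\mathrm{rev}})$, the right side of \eqref{E:bar} has degree $\inv(\beta)$ modulo $2$, as required.
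\end{proof}

\section{The group ring $\Z_p\sym_n$} \label{S:padic}

We now turn to symmetric groups; Sections \ref{S:Fock} and \ref{S:wedge} will not be used again. The material in this section is standard, and our general references are \cite{JK,NT}.

\subsection{Idempotents and characters}

Let $\Lambda = \Z_p\sym_n$ and $A = \Q_p\sym_n$. The Jacobson radical $J$ of $\Lambda$ is the preimage of the radical of $\Lambda/p\Lambda = \F_p\sym_n$. Both $\Q_p$ and $\F_p$ are splitting fields for $\sym_n$. For a partition $\lambda$ of $n$, let $\rho^\lambda$ be the corresponding irreducible representation of $A$, let $\chi^\lambda$ be its character, and let $S^\lambda$ be the Specht module over $\F_p$.

The projective cover of a simple $\F_p\sym_n$-module $D$ has the form $P = \Lambda f/p\Lambda f$, where $f$ is a primitive idempotent of $\Lambda$, unique up to conjugation by a unit. We have $\chi^\lambda(f) = [S^\lambda : D]$, and
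\begin{equation} \label{E:rad}
\rad^m(P) = 0 \iff J^m f \subseteq p\Lambda.
\end{equation}

Let $x \mapsto x^*$ be the anti-automorphism of $\Lambda$ which inverts the group elements. Then $J^* = J$, and $\chi^\lambda(x^*) = \chi^\lambda(x)$, since each permutation is conjugate to its inverse. In particular $f$ and $f^*$ give the same column of the decomposition matrix. The columns of this matrix are distinct, so \emph{$f^*$ is conjugate to $f$ in $\Lambda$}.

Let $\tau(x)$ be the coefficient of the identity permutation in $x \in A$. Then $\tau(xy) = \tau(yx)$, and decomposing the regular character gives
\begin{equation} \label{E:trace}
\tau(x) = \sum_\lambda \frac{\chi^\lambda(x)}{h_\lambda},
\end{equation}
where $h_\lambda = n!/\chi^\lambda(1)$ is the product of the hook lengths of $\lambda$. If $\lambda$ has $p$-weight $w$, then exactly $w$ of its hook lengths are divisible by $p$, and each of these is at most $wp$. So \emph{$h_\lambda$ has valuation $w$ when $w<p$}.

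\subsection{Endomorphism rings}

For a primitive idempotent $f$ of $\Lambda$, put $I_f = \{ \lambda \mid \chi^\lambda(f) \neq 0 \}$. These partitions all lie in the block of $f$, and $\chi^\lambda$ vanishes on $fAf$ for $\lambda \notin I_f$.

\begin{lem} \label{L:local}
Suppose that $\chi^\lambda(f) \leq 1$ for all $\lambda$.
\begin{enumerate}
\item We have $\rho^\lambda(x) = \chi^\lambda(x)\rho^\lambda(f)$ for all $x \in fAf$ and all $\lambda$. The map $x \mapsto (\chi^\lambda(x))_{\lambda \in I_f}$ is an algebra isomorphism $fAf \to \Q_p^{I_f}$.
\item For each $\lambda \in I_f$, we have $fJf = \{ x \in f\Lambda f \mid \chi^\lambda(x) \in p\Z_p \}$. Hence $f\Lambda f = \Z_p f + fJf$.
\item If $u \in fAf$, and $\tau(uz) \in \Z_p$ for all $z \in f\Lambda f$, then $u \in f\Lambda f$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\rho^\lambda$ identify $A$ with a product of matrix algebras over $\Q_p$, and each $\rho^\lambda(f)$ is a projection of rank at most $1$. This gives (1). For $\lambda \in I_f$, reducing $\chi^\lambda$ modulo $p$ therefore gives a surjective ring homomorphism $f\Lambda f \to \F_p$. Its kernel must be the unique maximal ideal $fJf$ of the local ring $f\Lambda f$, which proves (2). For (3), the coefficient in $u$ of a permutation $g^{-1}$ is $\tau(ug) = \tau(u \cdot fgf) \in \Z_p$.
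\end{proof}

\subsection{Central characters}

A central element $z$ of $\Lambda$ acts in $\rho^\lambda$ as a scalar $\omega_\lambda(z) \in \Z_p$. Let $L_k = \sum_{j<k} (j,k)$ be the Jucys--Murphy elements. For any $F \in \Z[X]$, the element $z = \sum_{k=1}^n F(L_k+n)$ is central, and
\begin{equation} \label{E:JM}
\omega_\lambda(z) = \sum_{(i,j) \in \lambda} F(j-i+n),
\end{equation}
where the sum runs over the nodes of $\lambda$ \cite{Jucys,Murphy}.

\section{Radical lengths in weight $3$ blocks} \label{S:wt3}

From here on $p \geq 5$, which is the condition for weight $3$ blocks to have Abelian defect groups, and $\F$ is any field of characteristic $p$. These are the two facts that we import.

\begin{thm} \label{T:known}
Let $D$ be a simple module in a weight $3$ block of $\F_p\sym_n$. Then
\begin{enumerate}
\item $[S^\lambda : D] \leq 1$ for all $\lambda$;
\item $\Ext^1(D,D) = 0$.
\end{enumerate}
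\end{thm}

Part (1) is Fayers's theorem \cite{Fayers}. Part (2) follows from the theorem of Fayers and Tan \cite{FT} that the Ext-quiver of the block is bipartite. It is also a case of \cite[Theorem B]{GKM}, and has recently been proved for all blocks in odd characteristic by Boehmler and Marczinzik (see \cite{BSW}).

Here is the second of Tan's theorems.

\begin{thm} \label{T:main}
Every projective indecomposable module in a weight $3$ block of $\F\sym_n$ has radical length $7$.
\end{thm}

The upper and lower bounds come from the next two propositions.

\begin{prop} \label{P:upper}
Let $f$ be a primitive idempotent in a block of $\Lambda$ of weight $w<p$ whose decomposition numbers are all at most $1$. Then $J^{2w+1}f \subseteq p\Lambda$.
\end{prop}

\begin{proof}
We first show that, for all $m \geq 1$ and $\lambda \in I_f$,
\begin{equation} \label{E:half}
\chi^\lambda(fJ^mf) \subseteq p^{\lceil m/2 \rceil}\Z_p.
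\end{equation}
The block idempotent is a sum of primitive idempotents. So $fJ^mf$ is additively generated by products $x = a_1 \dotsm a_m$ with $a_k \in f_{k-1}Jf_k$, where the $f_k$ are primitive idempotents in the block and $f_0 = f_m = f$. Given such a product, choose units $c_k$ of $\Lambda$ with $f_k^* = c_kf_kc_k^{-1}$ and $c_0 = c_m$, and put
$$
b_k = c_k^{-1} a_k^* c_{k-1} \in f_kJf_{k-1}.
$$
Then $b_m \dotsm b_1 = c_0^{-1}x^*c_0$ lies in $f\Lambda f$ and has the same character values as $x$. By Lemma \ref{L:local}(1),
\begin{equation} \label{E:square}
\chi^\lambda(x)^2 = \chi^\lambda(a_1 \dotsm a_m b_m \dotsm b_1) = \prod_{k=1}^m \chi^\lambda(a_kb_k).
\end{equation}
For the second equality, work outwards from the middle of the product, using $\rho^\lambda(a_kb_k) = \chi^\lambda(a_kb_k)\rho^\lambda(f_{k-1})$. Since $a_kb_k \in f_{k-1}Jf_{k-1}$, each factor on the right is divisible by $p$, by Lemma \ref{L:local}(2). Thus $p^m$ divides $\chi^\lambda(x)^2$, and \eqref{E:half} follows.

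Now let $y \in J^{2w+1}f$ and $g \in \sym_n$. The coefficient of $g^{-1}$ in $y$ is
$$
\tau(gy) = \tau(fgy) = \sum_{\lambda \in I_f} \frac{\chi^\lambda(fgy)}{h_\lambda}.
$$
The numerators are divisible by $p^{w+1}$, by \eqref{E:half}, and the denominators have valuation $w$. Hence $y \in p\Lambda$.
\end{proof}

\begin{prop} \label{P:cube}
Let $f$ be a primitive idempotent in a weight $3$ block of $\Lambda$. Then $(fJf)^3 \not\subseteq p\Lambda$.
\end{prop}

This is proved in the next section.

\begin{proof}[Proof of Theorem \ref{T:main}]
As $\F_p$ is a splitting field, extending scalars to $\F$ preserves projective indecomposable modules and their radical series. So we may take $\F = \F_p$. Let $P = \Lambda f/p\Lambda f$ be the projective cover of a simple module $D$ in the block. Theorem \ref{T:known}(1), Proposition \ref{P:upper} and \eqref{E:rad} give $\rad^7(P) = 0$.

By Theorem \ref{T:known}(2), $D$ does not occur in $\rad(P)/\rad^2(P)$, so $f$ annihilates this module. This says that $fJf \subseteq J^2f + p\Lambda$, and hence $(fJf)^3 \subseteq J^6f + p\Lambda$. Proposition \ref{P:cube} now shows that $J^6f \not\subseteq p\Lambda$, so $\rad^6(P) \neq 0$.
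\end{proof}

\section{Central characters modulo $p^2$} \label{S:central}

The central characters of a block all agree modulo $p$. In weight $3$, one more power of $p$ is enough to tell them apart.

\begin{lem} \label{L:separate}
If $\lambda$ and $\mu$ are distinct partitions in the same weight $3$ block, then $\omega_\lambda(z) \not\equiv \omega_\mu(z) \pmod{p^2}$ for some central element $z$ of $\Lambda$.
\end{lem}

\begin{proof}
For $0 \leq r<p$, put
$$
F_r(X) = (X-r)\bigl(1-(X-r)^{p-1}\bigr)^2, \qquad z_r = \sum_{k=1}^n F_r(L_k+n).
$$
For $0 \leq j<p$, the value $F_r(ap+j)$ is congruent modulo $p^2$ to $ap$ if $j=r$, and to $0$ otherwise. We shall recover $\lambda$ from its $p$-core $\kappa$ and the residues of the $\omega_\lambda(z_r)$ modulo $p^2$.

On the $p$-abacus with $n$ beads, $\lambda$ is obtained from $\kappa$ by three downward slides. Let $w_j$ be the number of slides on runner $j$, and let $R$ be the sum of the three rows in which the slides end. A slide ending in row $a$ of runner $j$ adds nodes with shifted contents $(a-1)p+j+1,\dotsc,ap+j$. Modulo $p^2$, its contribution to the sum \eqref{E:JM} for $z_r$ is thus $ap$ if $j \geq r$, and $(a-1)p$ if $j<r$. Therefore
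$$
\omega_\lambda(z_r) \equiv C_r + p\Bigl(R - \sum_{j<r} w_j\Bigr) \pmod{p^2},
$$
where $C_r$ depends only on $\kappa$. The case $r=0$ determines $R$ modulo $p$. The other cases then determine every $w_j$, because $\sum_j w_j = 3<p$.

If no $w_j$ exceeds $1$, this determines $\lambda$. Otherwise exactly one runner has two or three slides, and it remains to find the distances moved by its beads, starting from the lowest. Let $a_j$ be the first vacant row of runner $j$ in the display of $\kappa$. The possibilities are as follows.
$$
\begin{array}{c|cc|ccc}
\text{distances moved} & (2) & (1,1) & (3) & (2,1) & (1,1,1) \\ \hline
R - \sum_j w_ja_j & 1 & -1 & 3 & 0 & -3
\end{array}
$$
Since $p \geq 5$, the values within each of the two groups are distinct modulo $p$. So $\lambda$ is determined.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cube}]
Write $M = fJf$ and $I = I_f$, and fix $\mu \in I$. Lemma \ref{L:local} applies to $f$, by Theorem \ref{T:known}(1). It gives an additive map
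$$
\pi : M \to \F_p^I, \qquad \pi(x) = \bigl( p^{-1}\chi^\lambda(x) \bmod p \bigr)_{\lambda \in I},
$$
with $\pi(pf) = (1,\dotsc,1)$. Suppose that $M^3 \subseteq p\Lambda$. We claim that $\pi(M)$ is then closed under coordinatewise multiplication.

Let $\delta \in fAf$ be the element with $\chi^\mu(\delta) = h_\mu$ and $\chi^\lambda(\delta) = 0$ for $\lambda \neq \mu$. By \eqref{E:trace}, $\tau(\delta z) = \chi^\mu(z)$ for all $z \in fAf$. Given $x,y \in M$, put
$$
u = p^{-1}\bigl(xy - \tau(xy)\,\delta\bigr).
$$
Then $\tau(uf) = 0$. For $z \in M$, both $\tau(xyz)$ and $\chi^\mu(z)$ are divisible by $p$, so
$$
\tau(uz) = p^{-1}\bigl(\tau(xyz) - \tau(xy)\chi^\mu(z)\bigr) \in \Z_p.
$$
Parts (2) and (3) of Lemma \ref{L:local} give $u \in f\Lambda f$. Since $p^3$ divides $h_\mu$, we also have
$$
\chi^\lambda(u) \equiv p^{-1}\chi^\lambda(x)\chi^\lambda(y) \pmod{p^2} \qquad (\lambda \in I).
$$
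The right side is divisible by $p$, so $u \in M$, and $\pi(u) = \pi(x)\pi(y)$. This proves the claim.

For each $\lambda \in I \setminus \{\mu\}$, choose $z$ as in Lemma \ref{L:separate}, and put $x_\lambda = (z - \omega_\lambda(z))f$. Then $\chi^\lambda(x_\lambda) = 0$, so $x_\lambda \in M$ by Lemma \ref{L:local}(2). Moreover $\pi(x_\lambda)$ is zero at $\lambda$ and non-zero at $\mu$. By the claim, there is $x \in M$ with $\pi(x) = \prod_{\lambda \in I \setminus \{\mu\}} \pi(x_\lambda)$, and this vector is non-zero precisely at $\mu$. Thus in the sum
$$
\tau(x) = \sum_{\lambda \in I} \frac{\chi^\lambda(x)}{h_\lambda}
$$
the term indexed by $\mu$ has valuation $-2$, and every other term has valuation at least $-1$. So $\tau(x) \notin \Z_p$, which contradicts $x \in \Lambda$.
\end{proof}

\end{document}
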